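\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref,enumerate}
\usepackage{cleveref}

\title{Pulleys and the hardness of reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\let\epsilon=\varepsilon

\begin{document}

\begin{abstract}
The reflexivity of a planar point set is the smallest number of reflex vertices in a simple polygon with that vertex set. Its complexity has been open since Arkin, Fekete, Hurtado, Mitchell, Noy, Sacrist\'an, and Sethia introduced it in 2001. We show the following.
\begin{enumerate}
\item Deciding whether the reflexivity is at most $r$ is NP-complete, even when no three points are collinear.
\item The problem remains NP-hard when the polygon may use additional Steiner vertices.
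\item Under the Exponential Time Hypothesis, neither version can be decided in time $2^{o(\sqrt r)}$ times a polynomial in the input length.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In 2001, Arkin, Fekete, Hurtado, Mitchell, Noy, Sacrist\'an, and Sethia~\cite{AFH} asked how nearly convex a polygon through a given set of points can be. A \emph{polygonalization} of a finite set $S$ in the plane is a simple polygon with vertex set $S$. A vertex is \emph{reflex} if its interior angle exceeds $\pi$. The \emph{reflexivity} $\rho(S)$ is the minimum number of reflex vertices in a polygonalization of $S$. The \emph{Steiner reflexivity} $\rho'(S)\le\rho(S)$ is the same minimum over all simple polygons whose vertices include $S$.

Most work on reflexivity concerns its largest value over sets of $n$ points. This is at least $\lfloor n/4\rfloor$~\cite{AFH}, and Ackerman, Aichholzer, and Keszegh~\cite{AAK} showed that it is at most $5n/12+O(1)$. On the algorithmic side, Arkin et al.\ gave efficient tests for $\rho(S)=1$ and $\rho(S)=2$, and an $O(\log n)$-approximation for $\rho'(S)$. They proved NP-completeness for two related parameters, the convex cover number and the convex partition number, but left it as a conjecture for reflexivity itself. Hardness is also known for polygonalizations of optimal area~\cite{Fek}, and for tours of minimum total turning that may cross themselves~\cite{ACK}. To our knowledge, no hardness result was known for either $\rho$ or $\rho'$.

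This paper confirms the conjecture. Our results are:
\begin{enumerate}
\item Deciding whether $\rho(S)\le r$ is NP-complete for points with integer coordinates and no three on a line (\Cref{thm:main}).
\item Deciding whether $\rho'(S)\le r$ is NP-hard for the same inputs. Indeed, it is NP-hard to distinguish $\rho(S)\le r$ from $\rho'(S)>r$ (\Cref{thm:main}).
\item Under the Exponential Time Hypothesis, both problems require time exponential in $\sqrt r$ (\Cref{thm:eth}).
\end{enumerate}

The plan comes from the proof of Baird et al.~\cite{BBD} that it is NP-complete to find a \emph{conveyor belt}, a simple closed curve of arcs and bitangents touching each of a given set of disks. They represent the dual of a cubic planar graph by a circle packing, put a small disk at the radical center of each triangle, and read a Hamiltonian cycle from the way the belt passes between these centers. We use the same packing and the same centers, replacing small disks by small rings of points that we call \emph{pulleys}. The difficulty is that points are not obstacles: a polygon may cut through a pulley, and its edges need not be tangent to anything. Our main step (\Cref{thm:rigid}) shows that a polygon through $k$ pulleys with only $2k-2$ reflex vertices must nevertheless behave like a belt, running in doubled strands along the edges of a spanning tree.

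\section{Preliminaries}

A \emph{polygon} is the closed region bounded by a simple closed polygonal curve, which we traverse counterclockwise. Points where the boundary is straight do not count as vertices. The \emph{direction} of a line is an angle modulo $\pi$. A rational number is \emph{short} if its bit length is polynomial in the input length.

The first of our two ways to count reflex vertices is standard~\cite{CD}, and is also used in~\cite{AFH}.

\begin{lemma}\label{lem:pieces}
A polygon with $r$ reflex vertices can be divided by at most $r$ segments, called \emph{cuts}, into at most $r+1$ convex \emph{pieces}. A corner of a piece that is not an endpoint of a cut is a convex vertex of the polygon, and the piece and the polygon coincide around it.
\end{lemma}

\begin{proof}
While some piece has a reflex angle, cut that piece along the bisector of the angle. Each cut adds one piece, removes a reflex angle, and creates none. A corner that is not an endpoint of a cut lies on no cut.
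\end{proof}

For the second, walk around a polygon carrying a line that contains the current edge. At each vertex, rotate the line counterclockwise, by less than $\pi$, until it contains the next edge. We say that the vertex \emph{attains} the directions passed during this rotation. Similar rotating tangents appear in the study of hedgehogs~\cite{LLR} and of pseudo-triangulations of disks~\cite{PV}.

\begin{lemma}\label{lem:rotate}
In a polygon with $r$ reflex vertices, a direction $\theta$ parallel to no edge is attained by exactly $r+2$ vertices. These include every convex vertex at which the polygon has a local supporting line of direction $\theta$.
\end{lemma}

\begin{proof}
If the signed turn at a vertex is $\tau$, the line rotates by $\tau$ when the vertex is convex and by $\tau+\pi$ when it is reflex. The turns sum to $2\pi$, so the line rotates monotonically through $(r+2)\pi$. At a convex vertex it sweeps through exactly the local supporting lines.
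\end{proof}

\begin{example}
To see where the number $2k-2$ comes from, suppose that a polygon follows each of $k$ disjoint circles so closely that it has a convex local top and a convex local bottom on each. By \Cref{lem:rotate}, it has at least $2k-2$ reflex vertices. On the other hand, two circles can be joined by a thin corridor along an inner bitangent, each wall of which leaves one circle smoothly and makes a reflex U-turn at the other. A spanning tree of such corridors has $2k-2$ U-turns.
\end{example}

Finally, we need the Koebe--Andreev--Thurston theorem in the effective form used in~\cite{BBD}.

\begin{theorem}[\cite{Zie,MP,Moh}]\label{thm:packing}
Let $T$ be a maximal planar graph with $n$ vertices and a chosen outer face. There are interior-disjoint disks, one per vertex, that are tangent exactly when their vertices are adjacent, such that the three outer disks have radius one and surround the others. All radii are at least $2^{-n^{O(1)}}$. The centers and radii can be computed to $b$ bits in time polynomial in $n$ and $b$.
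\end{theorem}

The centers give a straight-line drawing of $T$. In each triangle of this drawing, the incircle touches the sides at the three points of tangency of the disks, and its center is their radical center.

\section{Pinned-Tree NP-Completeness}

We begin with a problem about segments. Related problems on noncrossing trees and on covering points by noncrossing segments are known to be hard~\cite{JW,Gre}. Our version allows the tree to use any segment, and requires a strong form of general position.

\begin{definition}\label{def:pinned}
An instance of the \emph{pinned tree problem} consists of $k\ge4$ rational points, called \emph{hubs}, and a set of \emph{pins}. A line through two hubs is \emph{spanned}. We require that
\begin{enumerate}[(i)]
\item different pairs of hubs span lines of different directions;
\item no point other than a hub lies on three spanned lines; and
\item each pin is the crossing point of two segments between hubs.
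\end{enumerate}
A \emph{pinned tree} is a noncrossing straight-line spanning tree of the hubs that passes through every pin. The problem is to decide whether one exists.
\end{definition}

By (ii), a tree passes through a pin exactly when it uses one of the two segments that cross there.

\begin{theorem}\label{thm:pinned}
The pinned tree problem is NP-complete.
\end{theorem}

\begin{proof}
Membership in NP is clear. Hamiltonicity of cubic 3-connected planar graphs is NP-complete~\cite{GJT}, and it remains so when one edge of the cycle is prescribed. To see this, delete a vertex from the given graph, substitute the rest for a vertex $w$ of the cube graph, and prescribe a cube edge $e$ not incident to $w$. Each edge of the cube is omitted by exactly two of its six Hamiltonian cycles, and no two edges are omitted by the same two. Hence each pair of edges at $w$ lies on a Hamiltonian cycle of the cube through $e$. The new graph therefore has a Hamiltonian cycle through $e$ if and only if the given graph is Hamiltonian.

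So let $G$ be a cubic 3-connected planar graph with $n$ vertices, let $x$ be a vertex with neighbors $y_1,y_2,y_3$, and prescribe the edge $xy_3$. Apply \Cref{thm:packing} to the dual of $G$, with $x$ as the outer face. Each vertex $v$ of $G$ corresponds to a triangle $\Delta_v$ of disk centers, and $\Delta_x$ is the equilateral outer triangle. Write $z_v$ for the incenter of $\Delta_v$, and $c\Delta_v$ for the triangle scaled by $c$ about $z_v$. We draw two kinds of segments.

\begin{itemize}
\item There is one \emph{link} for each edge of $G$. If $u,v\ne x$, the link of $uv$ is $z_uz_v$. The two incircles touch the common side of $\Delta_u$ and $\Delta_v$ at the same point, so this link is the union of two inradii. The link of $xy_i$ leaves $z_{y_i}$ perpendicularly to the side shared with $\Delta_x$, passes through the midpoint of that side, and ends at a point $x_i$ on the boundary of $3\Delta_x$.
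\item There are three \emph{gates} for each vertex of $G$. They are the sides of $\frac12\Delta_v$ for $v\ne x$, and the sides of $2\Delta_x$ for $x$, each lengthened slightly at both ends.
\end{itemize}
Inside a bounded triangle $\Delta_v$, the links are just the three inradii. It follows that, for every vertex $v$, its three gates cross one another, and each crosses a different one of the three links of $v$. There are no other crossings. The hubs are the $k=7n+2$ endpoints of these segments. We put a pin wherever a gate crosses a link, and one more pin where the gates of $x$ for $xy_1$ and $xy_2$ cross each other.

Three tangent disks of radii $r_1,r_2,r_3$ give a triangle of inradius $\sqrt{r_1r_2r_3/(r_1+r_2+r_3)}$. So all inradii, and the sines of all angles of the triangles, are at least $2^{-n^{O(1)}}$. With a suitable lengthening, every hub is then at distance at least $2^{-n^{O(1)}}$ from every segment not ending at it. We can therefore replace the hubs by short rational approximations without changing which segments cross. We place them one at a time, and define the pins afterward. Conditions (i) and (ii) forbid only polynomially many lines for each new hub, so a permitted position can be found in a fine grid of polynomially many candidates.

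Suppose that $G$ has a Hamiltonian cycle through $xy_3$. Take the links of its edges, and the gates that cross the remaining links. The omitted edges form a perfect matching containing $xy_1$ or $xy_2$, so we take one gate per vertex and pass through every pin. The chosen links form a path, and the chosen gates are disjoint from it and from each other. This noncrossing forest extends to a triangulation of the hubs, and hence to a noncrossing spanning tree.

Conversely, consider a pinned tree. It uses at most one gate of each vertex, and if it omits a link then it uses the gates crossing that link. Thus it uses at least two links at every $z_v$ with $v\ne x$. The extra pin forces it to omit the link of $xy_1$ or of $xy_2$. Its links therefore form a forest that contains all these points $z_v$ and has at most two leaves, namely $x_3$ and one of $x_1,x_2$. Such a forest is a single path, which corresponds to a Hamiltonian cycle of $G$ through $xy_3$.
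\end{proof}

\section{Pulley Configurations}\label{sec:pulleys}

We now turn an instance of the pinned tree problem into a point set. Scale the hubs to have diameter at most $1$. Choose a short $\epsilon>0$, with $\epsilon\le1/(1000k)$, that is a lower bound for
\begin{itemize}
\item the distance between any two of the hubs and pins;
\item the distance from a hub or pin to a spanned line not containing it; and
\item the sine of the angle between two spanned lines.
\end{itemize}
Put $\beta=\epsilon^{10}$ and $\alpha=\epsilon^{30}$. For each direction $\varphi$ of a spanned line, we define four \emph{windows}, the intervals of directions
\[
[\varphi-2\beta,\varphi-\beta],\qquad[\varphi-2\alpha,\varphi-\alpha],\qquad
[\varphi+\alpha,\varphi+2\alpha],\qquad[\varphi+\beta,\varphi+2\beta].
\]

Let $U=-U$ be a set of short rational points on the unit circle, with no chord parallel to a spanned line, consisting of the following points.
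\begin{itemize}
\item There are $100k$ \emph{base points}. The angle between consecutive base points is between $\gamma$ and $3\gamma$, where $\gamma=\pi/(100k)$.
\item For each window there are $12k^3$ antipodal pairs of \emph{blocks}. A block consists of five points whose tangent directions lie in the window. Different blocks occupy disjoint arcs.
\end{itemize}
The rational parametrization of the circle produces such a set in polynomial time.

\begin{definition}\label{def:config}
A \emph{pulley configuration} of radius $\lambda\le\epsilon^{70}$ consists of a translate of $\lambda U$ centered within $\lambda$ of each hub, called its \emph{pulley}, and one further point within $\epsilon^4$ of each pin.
\end{definition}

\begin{theorem}\label{thm:build}
In polynomial time one can construct a rational pulley configuration $S$, with no three points collinear, such that $\rho(S)\le2k-2$ whenever a pinned tree exists.
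\end{theorem}

\begin{proof}
For now, center each pulley exactly at its hub. Orient every segment $AB$ between hubs once and for all. Describe a point $X$ by the parameter $t$ of its orthogonal projection to $AB$, with $t=0$ at $A$ and $t=1$ at $B$, and by its height $\det(B-A,X-A)/\lambda$.

Let $u\in U$ be the unique minimizer of $\det(B-A,u)$, and let $u^-,u^+$ be its predecessor and successor in counterclockwise order. Write $g=\det(B-A,u)$ and $g^+=\det(B-A,u^+)>g$. As $\lambda\to0$, the pulley points
\[
a=A+\lambda u,\qquad b^+=B-\lambda u^+,\qquad b=B-\lambda u,\qquad a^+=A+\lambda u^+
\]
have coordinates tending to $(0,g)$, $(1,-g^+)$, $(1,-g)$, and $(0,g^+)$. These are the corners of a parallelogram, in counterclockwise order.

For a pin $p$, we put into $S$ the point $p+\lambda w$, where $w$ satisfies
\[
\det(B-A,w)=(1-t)g-tg^+-t(1-t)
\]
for both segments $AB$ through $p$; here $t$ is the parameter of $p$ on $AB$. These two independent linear equations determine a short vector $w$. In the limit, the points for the pins of $AB$ lie on a strictly convex parabola below the bottom side of the parallelogram. So for small $\lambda$ they form, together with $a,b^+,b,a^+$, a strictly convex polygon $N_{AB}$, the \emph{corridor} of $AB$.

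Let $W_a$ be the wedge with apex $a$ spanned by $u-u^-$ and $u^+-u$. It meets the convex hull of the pulley exactly in the edge $aa^+$, and the vector $B-A$ points into its interior. For small $\lambda$, all vertices of $N_{AB}$ other than $a$ and $a^+$ therefore lie in the interior of $W_a$. Thus $N_{AB}\subset W_a$, and the union of the pulley's hull with $N_{AB}$ is strictly convex at $a$. The symmetric statements hold at $b$.

Wedges at distinct nonadjacent vertices of a convex polygon are disjoint. Because of the blocks, different corridors at the same pulley use distinct nonadjacent apexes, so they are disjoint. Also, $N_{AB}$ shrinks to the segment $AB$ as $\lambda\to0$. For small $\lambda$ it therefore avoids the hulls of all other pulleys, and the corridors of all segments disjoint from $AB$. These requirements can all be met by prescribing the signs of polynomially many polynomials in $\lambda$, of bounded degree and with short coefficients. Hence one short value $\lambda\le\epsilon^{70}$ meets them all and keeps each $|\lambda w|$ below $\epsilon^4/2$.

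Given a pinned tree, take the union of the hulls of the pulleys and the corridors of the tree edges. These convex polygons are glued along edges in the pattern of a tree, so their union is a simple polygon. Each pin lies on exactly one tree edge, so the boundary visits each point of $S$ once. Every vertex is strictly convex except possibly $a^+$ and $b^+$ in each of the $k-1$ corridors.

It remains to remove collinearities. Since the coordinates are short, there is a short bound such that moving points by less than this bound keeps all these polygons simple and their strictly convex vertices convex. We translate the pulleys and the points for the pins one at a time, within this bound and within the tolerances of \Cref{def:config}. No three points of one pulley are collinear, and each other triple forbids only a line of translations, so a grid search again succeeds.
\end{proof}

\section{Polygons with Few Reflex Vertices}

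\begin{theorem}\label{thm:rigid}
If a pulley configuration lies on the boundary of a polygon with at most $2k-2$ reflex vertices, then a pinned tree exists.
\end{theorem}

Throughout this section, $P$ is such a polygon, with $r\le2k-2$ reflex vertices. Divide it into at most $2k-1$ pieces by \Cref{lem:pieces}. No piece contains a point of the configuration in its interior. We say that a point is \emph{near} a hub if it is within $4\lambda$ of it.

We first show that the pulleys use up $k$ pieces and all of the rotation counted in \Cref{lem:rotate}. This will force $P$ to be very thin, and the remaining $k-1$ pieces will give the edges of the tree.

\begin{lemma}\label{lem:hub}
For every hub there is a piece all of whose points are near that hub.
\end{lemma}

\begin{proof}
Consider the circle of the hub's pulley, and a piece $Q$ containing a point $z$ at distance $d\ge3\lambda$ from its center. The tangents from $z$ split the circle into a closed front arc and a closed back arc. Let $p,q$ be distinct base points of $Q$ on the same arc, and let $p',q'$ be the first points of the circle on the rays $zp,zq$.

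The open front arc between $p'$ and $q'$ is interior to the triangle $zpq\subset Q$, so it contains no base point. Hence $|p'q'|\le3\gamma\lambda$. If $p,q$ are on the front arc, then $p'=p$ and $q'=q$. Otherwise, similar triangles give
\[
\frac{|p'q'|}{|pq|}=\frac{|zp'|}{|zq|}\ge\frac{d-\lambda}{d+\lambda}\ge\frac12.
\]
In both cases $|pq|\le6\gamma\lambda$, so $p$ and $q$ subtend a central angle less than $10\gamma$. Thus $Q$ contains at most $19$ base points on each arc. Since $38(2k-1)<100k$, such pieces cannot cover all base points of the pulley. Some piece therefore lies within $3\lambda$ of the center.
\end{proof}

\begin{lemma}\label{lem:test}
Every window contains a direction, parallel to no edge of $P$, that is attained by two vertices near each hub and by no other vertices. All these vertices are convex.
\end{lemma}

\begin{proof}
For each pair of pieces, choose a line that weakly separates them. Consider a block $s_1,\dots,s_5$ of the window, in counterclockwise order on some pulley. If its circular arc meets none of the separating lines, then all five points lie on the boundary of one piece $Q$, in the same cyclic order. Call the block \emph{good} if, in addition, the part of $\partial Q$ from $s_2$ through $s_3$ to $s_4$ contains no endpoint of a cut.

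On one pulley, the separating lines spoil fewer than $4k^2$ blocks. Each pair consisting of a piece and a cut endpoint spoils at most one more, and there are fewer than $8k^2$ such pairs. So fewer than $12k^3$ blocks are spoiled in total, and some antipodal pair of blocks is good on every pulley.

For this pair, choose $\theta$ strictly between the directions of $s_2s_3$ and $s_3s_4$, and parallel to no edge or cut. It lies in the window. For each of the $2k$ blocks, $Q$ has a supporting line of direction $\theta$ at a corner on the part of $\partial Q$ just described. By convexity, that part lies in the triangle bounded by the lines $s_1s_2,s_2s_3,s_3s_4$ and the triangle bounded by $s_2s_3,s_3s_4,s_4s_5$. These triangles have bases at most $\beta\lambda$ and base angles at most $\beta$, so the corner is near the hub.

The corner is not an endpoint of a cut, so it is a convex vertex of $P$ attaining $\theta$. Antipodal blocks give a local top and a local bottom, which are different vertices. We have found $2k$ vertices attaining $\theta$, and by \Cref{lem:rotate} there are only $r+2\le2k$.
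\end{proof}

Fix one such \emph{test direction} in each window. The test directions divide the circle of directions into fewer than $2k^2$ \emph{sectors}. For each spanned line, the three sectors between its four test directions are \emph{narrow}, and the middle one is \emph{central}. All other sectors are \emph{wide}. The angle $\omega$ of every sector satisfies $\sin\omega\ge\alpha$.

Break the walk around $P$ at the moments when the rotating line has a test direction. This divides the boundary into \emph{legs}, some of which may be single points. Each leg belongs to a sector, and the directions of its edges increase monotonically within that sector. By \Cref{lem:test}, every sector has $2k$ legs, two starting and two ending near each hub. A leg \emph{joins} the hubs near its ends.

\begin{lemma}\label{lem:narrow}
The diameter of $P$ is at most $8/\epsilon$. If a leg in a narrow sector of the spanned line $AB$ joins two different hubs, then these are $A$ and $B$, and the leg stays within $\epsilon^8$ of the line $AB$.
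\end{lemma}

\begin{proof}
The two supporting lines of $P$ with a given test direction touch $P$ near hubs, so they are at distance at most $2$. Using test directions for two different spanned lines, whose angle has sine at least $\epsilon/2$, confines $P$ to a parallelogram of diameter at most $8/\epsilon$.

Each edge of the given leg is within angle $2\beta$ of the line $AB$. The leg can reverse its sense along this line only at reflex vertices, so it consists of fewer than $2k$ monotone runs. Its total sideways movement is at most $2k(8/\epsilon)\tan2\beta<\epsilon^8/2$. Hence the leg, and the hub at which it ends, lie within $\epsilon^8$ of the line parallel to $AB$ through the hub at which it starts. For any pair of distinct hubs other than $\{A,B\}$, the parallels to $AB$ through them are at least $\epsilon^2$ apart.
\end{proof}

\begin{lemma}\label{lem:area}
The area of $P$ is at most $\epsilon^{28}$, and no leg in a wide sector joins two different hubs.
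\end{lemma}

\begin{proof}
Put the origin at a hub. The area is the sum, over all legs, of $\frac12\int\det(X,dX)$. Fix a sector, bounded by unit vectors $u$ and $v$, where $v$ is $u$ rotated counterclockwise by $\omega$. Use coordinates $X=xu+yv$.

Let a leg of this sector have vertices $(x_i,y_i)$ for $0\le i\le\ell$. Its edges have slopes $0<m_1<\dots<m_\ell$. With $Y_i=y_i-y_0$, summation by parts gives
\[
\int(y-y_0)\,dx=\sum_{i=1}^{\ell}\frac{Y_i^2-Y_{i-1}^2}{2m_i}
=\frac{Y_\ell^2}{2m_\ell}+\sum_{i=1}^{\ell-1}\frac{Y_i^2}{2}\left(\frac1{m_i}-\frac1{m_{i+1}}\right)\ge0
\]
(the integral is zero if $\ell=0$). Since $\frac12\det(X,dX)=\sin\omega\,\bigl(\frac12d(xy)-y\,dx\bigr)$, the leg contributes at most
\[
\sin\omega\left(\tfrac12x_\ell y_\ell+\tfrac12x_0y_0-x_\ell y_0\right)
\]
to the area.

Replace the ends of the leg by the hubs $A$ and $B$ near them. The coordinates involved are at most $2/\sin\omega$ in absolute value and change by at most $4\lambda/\sin\omega$, so this bound changes by at most $32\lambda/\alpha$. There are fewer than $4k^3$ legs in all, making the total change less than $\epsilon^{37}$. Within a sector, every hub starts as many legs as it ends. Therefore
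\begin{equation}\label{eq:area}
\operatorname{area}(P)\le\epsilon^{37}-\sum_{\text{sectors}}\Phi\sin\omega,
\qquad\text{where}\quad
\Phi=\sum_{\text{legs }A\to B}y_A(x_B-x_A).
\end{equation}

In the central sector of $AB$, \Cref{lem:narrow} shows that the only nonzero terms come from $t\le2$ legs from $A$ to $B$ and $t$ legs back. Thus $-\Phi=t(x_B-x_A)(y_B-y_A)\le|AB|^2\le1$. Here $\omega\le4\alpha$, so all central sectors together contribute at most $2k^2\alpha<\epsilon^{28}/2$ to \eqref{eq:area}.

Any other sector contains the direction of no spanned line. We can therefore number the hubs so that their coordinates satisfy $x_1<\dots<x_k$ and $y_1>\dots>y_k$. Let $n_j$ legs go from hubs numbered at most $j$ to hubs numbered above $j$. Equally many go the other way. The former start at hubs with $y\ge y_j$, and the latter at hubs with $y\le y_{j+1}$. Splitting each difference $x_B-x_A$ into consecutive gaps gives
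\[
\Phi\ge\sum_{j=1}^{k-1}n_j(x_{j+1}-x_j)(y_j-y_{j+1})\ge0.
\]
Together with \eqref{eq:area}, this proves the area bound.

In a wide sector, $u$ and $v$ make angles at least $\beta$ with all spanned lines. Hence the coordinates of two hubs differ by at least $\epsilon\beta/(2\sin\omega)$ in both $x$ and $y$. If a leg joined different hubs, some $n_j$ would be positive and we would have $\Phi\sin\omega\ge\epsilon^{22}/4>\epsilon^{28}$. Then \eqref{eq:area} would make the area negative.
\end{proof}

\begin{proof}[Proof of \Cref{thm:rigid}]
Let $H$ be the graph on the hubs in which distinct hubs are adjacent if some leg joins them. The legs form a single closed walk that passes near every hub, so $H$ is connected. For each edge $AB$ of $H$, fix a leg joining $A$ and $B$. By \Cref{lem:narrow} and \Cref{lem:area}, it stays within $\epsilon^8$ of the line $AB$. We check that $H$ is a pinned tree.

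\smallskip
\emph{$H$ is noncrossing.} Suppose that its edges $AB$ and $CD$ cross. The strips of half-width $\epsilon^8$ around their lines meet in a parallelogram, which contains no point near a hub. Each of the two legs stays in its own strip and has its ends on opposite sides of the other strip. So one leg connects two opposite sides of the parallelogram, and the other connects the other two. They intersect there, which is impossible because distinct legs meet only near hubs.

\smallskip
\emph{$H$ is a tree.} The leg for $AB$ projects onto an interval of length at least $\epsilon/2$ on the line $AB$, and it is covered by fewer than $2k$ pieces. Hence some piece $Q_{AB}$ contains two points $p,q$ of the leg whose projections are at least $\epsilon/(4k)\ge\epsilon^2$ apart. The line $pq$ has slope at most $2\epsilon^6$ relative to $AB$.

For any $z\in Q_{AB}$, the triangle $pqz$ has area at most $\epsilon^{28}$, so $z$ is within $2\epsilon^{26}$ of the line $pq$. Since $|zp|\le8/\epsilon$, the distance from $z$ to the line $AB$ is at most
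\[
\epsilon^8+16\epsilon^5+2\epsilon^{26}<\epsilon^4.
\]
Strips of half-width $\epsilon^4$ around two different spanned lines intersect in a set of diameter at most $4\epsilon^3<\epsilon^2$. So different edges of $H$ have different pieces. These pieces are also too long to be among the $k$ pieces of \Cref{lem:hub}. As there are at most $2k-1$ pieces, $H$ has at most $k-1$ edges. It is therefore a tree, and there are no pieces besides the ones we have named.

\smallskip
\emph{$H$ passes through every pin.} The configuration has a point within $\epsilon^4$ of the pin, and this point lies in some piece. It is not near a hub, so that piece is $Q_{AB}$ for an edge $AB$ of $H$. The pin is then within $2\epsilon^4<\epsilon$ of the line $AB$, and so lies on it. By \Cref{def:pinned}(ii), $AB$ is one of the two segments that cross at the pin.
\end{proof}

\section{Reflexivity NP-Completeness}

\begin{theorem}\label{thm:main}
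Given a set $S$ of points with integer coordinates, no three collinear, and an integer $r$, it is NP-hard to distinguish the case $\rho(S)\le r$ from the case $\rho'(S)>r$. Consequently, deciding whether $\rho(S)\le r$ is NP-complete, and deciding whether $\rho'(S)\le r$ is NP-hard.
\end{theorem}

\begin{proof}
Start from an instance of the pinned tree problem with $k$ hubs. Construct $S$ by \Cref{thm:build}, scale it to clear denominators, and set $r=2k-2$. If a pinned tree exists, then $\rho'(S)\le\rho(S)\le r$. If none exists, then $\rho(S)\ge\rho'(S)>r$ by \Cref{thm:rigid}. Hardness now follows from \Cref{thm:pinned}. Without Steiner vertices, the cyclic order of a polygonalization is a certificate that can be checked by polynomially many orientation tests.
\end{proof}

\begin{theorem}\label{thm:eth}
Unless the Exponential Time Hypothesis fails, neither $\rho(S)\le r$ nor $\rho'(S)\le r$ can be decided in time $2^{o(\sqrt r)}L^{O(1)}$, where $L$ is the input length.
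\end{theorem}

\begin{proof}
The hypothesis implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}. The reduction of~\cite{GJT} produces a cubic 3-connected planar graph with $n=O(m^2)$ vertices. Our reductions have $k=O(n)$, and hence $r=O(m^2)$.
\end{proof}

\section{Future Work}

The following questions remain.
\begin{enumerate}
\item Our coordinates have polynomially many bits, but may be exponentially large because of the circle packing. Can the reduction be carried out on a grid of polynomial size?
\item Is the decision problem for Steiner reflexivity in NP?
\item Can $\rho(S)$ be approximated within a constant factor in polynomial time? Is it fixed-parameter tractable in $r$?
\item Brandes asked for a polygonalization minimizing the total turning at reflex vertices, rather than their number~\cite{AFH}. Is this also NP-hard? Our argument does not apply, since it needs a bound on the number of pieces.
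\end{enumerate}

\end{document}
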